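\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{slashed}
\newcommand{\FL}{\mathrm{F.L.}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{All-loop non-planar integrands in gauge theory and gravity from recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter, we prove an on-shell recursion for the $L$-loop $n$-point integrand of Yang-Mills theory at full color, with or without massless matter, and of Einstein gravity, in generic dimension. This extends the planar recursion proposed by Cao and Zhu. The only input is the forward limit of the $(L-1)$-loop integrand, summed over physical states. All propagators are quadratic, and all scaleless terms are dropped at every step. The key fact is that, in any non-scaleless term, the propagators that carry no self-energy insertion span the loop momenta. Their cuts therefore suffice, even when there are higher poles. We also solve the recursion in closed form: the integrand is the $L$-fold forward limit of the $(n+2L)$-point tree amplitude, with each term weighted by an inverse determinant. In the planar limit we obtain a recursion without deformed residues.
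\end{abstract}

\maketitle

\section{Introduction}
The integrands of planar $\mathcal N=4$ super Yang-Mills theory obey an all-loop recursion, in which a single cut is the forward limit of an integrand with one loop fewer~\cite{allloop}. Without supersymmetry this limit is singular, and outside the planar limit it is not even clear which function should be cut. Caron-Huot proposed that non-planar loops are nevertheless determined, implicitly, by forward limits of physical trees~\cite{CH} (see also~\cite{Boels}). Explicit constructions have so far given up part of this picture. Q-cuts and double forward limits have linear propagators~\cite{Qcut,Geyer}. Loop-tree duality reaches all loops, but its tree-like object contains ghosts, unphysical polarizations and counterterms~\cite{Runkel}. The off-shell recursions of~\cite{Tao} are planar and gauge fixed. Forward-limit formulas with quadratic propagators are available at one loop, for gluons~\cite{surface,oneloop} and gravitons~\cite{dc1,dc2}. Multi-particle cuts can be merged at any loop order, by M\"obius inversion in the planar limit~\cite{ZHH} and by a global basis beyond it~\cite{Bern}, but both methods bypass the forward limit.

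The closest result to ours is due to Cao and Zhu~\cite{CZ}, who adapted the cut equation~\cite{cut} to planar pure Yang-Mills (YM) theory. Their integrand retains one class of scaleless terms, and its forward limit yields ``deformed'' residues that violate cyclic symmetry. That these residues rebuild the correct integrand is a conjecture, checked at two loops for four and five points. Matter fields and gravity were left open. Can a recursion of this kind be proved, and does it need planarity?

Three problems have to be solved.
1.~\textbf{Ambiguous residues}: Cutting a propagator next to a self-energy insertion produces a massless bubble, which is invisible in an integrand known up to scaleless terms. If the propagator has a higher power, the cut is singular. We show that such cuts are never needed.
2.~\textbf{Absence of planar variables}: For null $k$ one has $(\ell+k)^2+(\ell-k)^2=2\ell^2$, so non-planar propagators are not independent variables. We take the forward limit term by term and prove that equivalent inputs give the same output.
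3.~\textbf{Unphysical states}: Ghosts must cancel unphysical polarizations after the singular terms have been removed. We prove this at the integrand level.

The resulting recursion keeps the three-step form of~\cite{CZ},
\begin{equation}\label{eq:procedure}
\bar I_{n+2}^{L-1}\xrightarrow[\text{step 1}]{\FL}
\frac{\FL\,\bar I_{n+2}^{L-1}}{\ell_1^2}
\xrightarrow[\text{step 2}]{\mathrm{Red.}}\Cut_1\bar I_n^L
\xrightarrow[\text{step 3}]{\mathrm{Sym.}}\bar I_n^L ,
\end{equation}
for all $L\ge1$ and $n\ge4$. Here $\bar I_n^L$ is the Feynman integrand in a normal form without scaleless terms, and $\Cut_1$ is the sum of its unambiguous single cuts. Our main result is~\eqref{eq:main}. Its solution is~\eqref{eq:closed}, and its planar version is~\eqref{eq:planar}. The derivation uses five statements, (A)--(E), which are proved in the appendix.

\section{Recursion from single cuts}
\subsection{Feynman terms and \textbf{Forward Limit (F.L.)}}
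We consider YM theory with any compact gauge group, coupled if desired to massless scalars and Dirac quarks with no $\gamma_5$ couplings, and pure Einstein gravity around flat space. Local gauge-invariant interactions of cubic or higher order may be added.

Let $\Lambda$ be the rational vector space spanned by $\ell_1,\ldots,\ell_L$ and $k_1,\ldots,k_n$, with $\sum_ik_i=0$, and let $E$ be the span of the $k_i$. Graphs are connected, with labeled legs and vertices of valence at least three. Their loop momenta are those of the edges outside a spanning tree, up to a \textit{relabeling}
\begin{equation}\label{eq:relabel}
\ell_a\to\sum_b M_{ab}\ell_b+\sum_i m_{ai}k_i ,
\end{equation}
with $M\in GL(L,\mathbb Z)$ and $m_{ai}\in\mathbb Z$. A graph is \textit{regular} if no internal edge carries momentum $0$ or $\pm k_i$. The bare amplitude in dimensional regularization is the integral of
\begin{equation}\label{eq:feyn}
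I_n^L=\sum_{G\ \text{regular}}\frac{1}{|\mathrm{Aut}\,G|}\,\frac{N_G}{D_G},
\end{equation}
where $N_G$ is computed in Feynman or de Donder gauge and includes the sum over internal fields and ghosts.

A \textit{term} is an expression $N/D_T$, with $D_T=\prod_{p\in T}p^2$, where $T$ is a sublist of the propagator momenta of a regular graph. Momenta are listed up to sign and with multiplicity. Sums of terms are kept formal and are never put over a common denominator.

Numerators are built from Lorentz products, color tensors and spinor chains, subject to $k_i^2=k_i\cdot\epsilon_i=0$, and $\epsilon_i^2=0$ for gravitons. We write quark wavefunctions as $\slashed k_i\chi_i$ with $\chi_i$ unconstrained, and antisymmetrize the $\gamma$-matrices in each chain. In generic dimension $D$ there are no Gram or Fierz relations. Each numerator is then a unique polynomial in the \textit{momentum products} $u\cdot v$ ($u,v\in\Lambda$, modulo the $k_i^2$), with coefficients made of the remaining structures.

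It costs nothing to glue $r$ pairs of legs at once, $1\le r\le L$. Take an $(n+2r)$-point integrand with loop momenta $\ell_{r+1},\ldots,\ell_L$. The operation $\FL^r$ sets $k_{\pm a}=\pm\ell_a$ for $a\le r$ and sums each pair over species, colors and physical states. For a null reference vector $q$, the gluon and graviton state sums are
\begin{equation}\label{eq:states}
\begin{aligned}
\Pi^{\mu\nu}&=\eta^{\mu\nu}-\frac{\ell^\mu q^\nu+q^\mu\ell^\nu}{\ell\cdot q},\\
\Pi^{\mu\nu,\rho\sigma}&=\frac{\Pi^{\mu\rho}\Pi^{\nu\sigma}+\Pi^{\mu\sigma}\Pi^{\nu\rho}}{2}-\frac{\Pi^{\mu\nu}\Pi^{\rho\sigma}}{D-2}.
\end{aligned}
\end{equation}
For scalars the sum is $1$. For quarks it is $\slashed\ell\slashed q\slashed\ell/(2\ell\cdot q)$, which equals $\slashed\ell$ on shell. Each sum carries the phase and fermionic sign of the corresponding propagator.

Step 1 applies $\FL^r$ and divides by $\ell_1^2\cdots\ell_r^2$. Denominators are recorded by their momenta, so $(\ell_a+K)^2$ stays quadratic and a vanishing momentum is, for now, only a symbol.

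\subsection{Scaleless terms and \textbf{Reduction (Red.)}}
One notion covers tadpoles, massless bubbles and self-energies. We say that $T$ has an \textit{insertion on} $p$ if there is a splitting
\begin{equation}\label{eq:insertion}
\begin{gathered}
\Lambda=\Lambda_0\oplus U,\qquad U\ne0,\qquad E+\QQ p\subset\Lambda_0,\\
T\subset\Lambda_0\cup(U+\QQ p).
\end{gathered}
\end{equation}
In words, some loops see the rest of the diagram only through the momentum $p$. Every sublist of $T$ inherits the insertion. We call $T$ \textit{scaleless} if it has an insertion on some $k_i$, which includes insertions on $0$. The integral over $U$ then depends only on a null vector and vanishes.

\smallskip\noindent
\textbf{(A)} \textit{A graph that is not regular, or has an edge with both ends on one vertex, is scaleless. A graph with two edges of momentum $\pm p$ has an insertion on $p$.}
\smallskip

For $0\le r\le L$, call a term \textit{$r$-null} if it is scaleless, if it has an insertion on one of $\ell_1,\ldots,\ell_r$, or if it lacks one of the poles $\ell_1^2,\ldots,\ell_r^2$. This property also passes to sublists. We write $\simeq_r$ for the equivalence generated by linearity in $N$ and three moves:
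\begin{itemize}
\item canceling a factor $p^2$ between $N$ and $D_T$;
\item relabeling a term, keeping $\ell_1,\ldots,\ell_r$ fixed;
\item dropping an $r$-null term.
\end{itemize}
In particular, $\simeq_0$ preserves the integrated amplitude.

Step 1 takes $\simeq_0$ at $n+2r$ points to $\simeq_r$ at $n$ points. To see this, note first that if the glued graph is not regular, or contains some $\ell_a$ twice, the term is $r$-null by (A). This removes every $1/0$ and leaves the $\ell_a^2$ as simple poles. Using the on-shell conditions for legs $\pm a$ changes a numerator by a multiple of $\ell_a^2$, which gives an $r$-null term. Cancellations and relabelings go to moves of the same kind. Finally, an insertion on one of the $n+2r$ legs becomes an insertion on a $k_i$ or an $\ell_a$, with the same $U$. This last point is why no scaleless term has to be retained.

\smallskip\noindent
\textbf{(B)} \textit{In any term, the distinct $p^2$ with $p\in T$ are linearly independent momentum products.}
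\smallskip

We complete them to a basis by irreducible scalar products (ISPs), whose span we choose covariantly under~\eqref{eq:relabel}. Here is one such choice. For non-scaleless $T$, let $S$ consist of the $k_i$ and the distinct $p\in T$, written as column vectors. They span $\Lambda$, so $g=\sum_{p\in S}pp^{\mathsf T}$ defines a positive form $(u,v)=u^{\mathsf T}g^{-1}v$. The ISPs are the combinations $\sum_\alpha u_\alpha\cdot v_\alpha$ with
\begin{equation}
\sum_\alpha(u_\alpha,p)(v_\alpha,p)=0\quad\text{for all }p\in S .
\end{equation}
This is the orthogonal complement of the squares. For scaleless $T$ any choice will do.

The reduction $\Red_r$ now acts as follows. Write each numerator in terms of the $p^2$ and ISPs of its own $T$, cancel what can be canceled, and repeat on the terms with fewer propagators. Drop the $r$-null terms. Then, using relabelings that fix $\ell_1,\ldots,\ell_r$, bring each $T$ to a fixed representative and average over the relabelings that preserve it.

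\smallskip\noindent
\textbf{(C)} \textit{Two sums of terms are related by $\simeq_r$ if and only if $\Red_r$ gives the same result on both.}
\smallskip

Step 2 is $\Red_r$, and we define $\bar I_n^L=\Red_0I_n^L$. For $r=0$ this normal form is essentially the global basis of~\cite{Bern}, which builds on integrand reduction~\cite{OPP}.

\subsection{The weights and \textbf{Symmetrization (Sym.)}}
Let $T$ be non-scaleless. We call $p\in T$ \textit{good} if $p\notin E$ and $T$ has no insertion on $p$. By (A), a good propagator is a simple pole. The central fact is that there are always enough of them.

\smallskip\noindent
\textbf{(D)} \textit{The good propagators of a non-scaleless term span $\Lambda/E$.}
\smallskip

Let $w_r(T)$ count the ordered tuples $(p_1,\ldots,p_r)$ of good propagators, each with a choice of sign, that are independent modulo $E$. By (D), $w_r(T)>0$. The edges of such a tuple lie outside a spanning tree, so a relabeling sets $p_a=\ell_a$. Define $\Cut_r(N/D_T)$ as the sum of these $w_r(T)$ relabeled copies of the term, and as zero for scaleless $T$.

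The map $\Cut_r$ also takes $\simeq_0$ to $\simeq_r$. Only cancellation needs checking, so compare $p^2N/(p^2D_T)$ with $N/D_T$. Every tuple for the shorter list is a tuple for the longer one, and the two contributions agree. Any other tuple gives an $r$-null term once $p^2$ is canceled.

\smallskip\noindent
\textbf{(E)} \textit{The Feynman integrands obey the cut equation}
\begin{equation}\label{eq:cut}
\Cut_r I_n^L\simeq_r\frac{\FL^r\,I_{n+2r}^{L-r}}{\ell_1^2\cdots\ell_r^2}.
\end{equation}

Step 3 is the operation $\mathcal W_r$, which divides each term by $w_r(T)$ and then symmetrizes it as in $\Red_0$. For every $1\le r\le L$ we obtain
\begin{equation}\label{eq:main}
\bar I_n^L=\mathcal W_r\left[\Red_r\,\frac{\FL^r\,\bar I_{n+2r}^{L-r}}{\ell_1^2\cdots\ell_r^2}\right].
\end{equation}
The proof is now short. Both sides of~\eqref{eq:cut} respect $\simeq_0$, so $I$ can be replaced by $\bar I$ there. The sum $\Cut_r\bar I_n^L$ already has ISP numerators and no $r$-null terms. By (C) it therefore equals the bracket in~\eqref{eq:main}, up to relabelings. In particular, $q$ cancels in step 2. This sum contains each term of $\bar I_n^L$ exactly $w_r(T)>0$ times, and $\mathcal W_r$ removes that multiplicity, which proves~\eqref{eq:main}.

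The case $r=1$ is the recursion~\eqref{eq:procedure}, where $w_1$ is twice the number of good propagators. The case $r=L$ solves it. Write
\begin{equation}
\Red_L\,\frac{\FL^L A^{\rm tree}_{n+2L}}{\ell_1^2\cdots\ell_L^2}=\sum_T\frac{h_T}{D_T},
\end{equation}
and let $\hat p\in\mathbb Z^L$ be the loop part of $p$. Any $L$ independent $\hat p$ have determinant $\pm1$, so the Cauchy-Binet formula evaluates $w_L$ and gives
\begin{equation}\label{eq:closed}
\begin{gathered}
I_n^L\simeq_0\frac{1}{2^LL!}\sum_T\frac{1}{\tau(T)}\frac{h_T}{D_T},\\
\tau(T)=\det\sum_{p\ \text{good}}\hat p\,\hat p^{\mathsf T}.
\end{gathered}
\end{equation}

\section{Discussion on results}
Equation~\eqref{eq:closed} expresses the full $L$-loop integrand through physical tree amplitudes, with ordinary Feynman propagators and universal rational weights. For our theories, and with the forward limit defined by steps 1 and 2, it establishes the proposal of~\cite{CH} and makes it explicit. The appendix shows that the tree amplitude is needed only as a rational function. Hence two actions in our class with the same trees have the same $\bar I_n^L$. For gravity the trees can be taken from YM theory by the KLT relations~\cite{KLT}, and~\eqref{eq:states} keeps only gravitons in the loops.

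At two loops, suppose there are $g_1,g_2,g_3$ good propagators with loop parts $\ell_1,\ell_2,\ell_1+\ell_2$. Then $\tau=g_1g_2+g_2g_3+g_3g_1$. This is $15$ for the planar double box and $16$ for the non-planar one. A box with a bubble on one edge has $11$ spanning trees, but $\tau=7$: the four cuts through the double pole are omitted. The double pole and its subleading terms are recovered from the other seven, where it arises from two distinct poles of the tree. A related use of less singular cuts to fix subleading poles appears at two loops in~\cite{Abreu}.

Now consider planar pure YM theory. We use dual points $1,\ldots,n,z_1,\ldots,z_L$ with $X_{a,b}=(x_a-x_b)^2$, and sum over all $L!$ labelings of the punctures $z_j$. No relabelings are needed, and the normal form is the expansion in Laurent monomials of the $X_{a,b}$. In a non-scaleless monomial, a pole $X_{i,z_j}$ is good unless some nonempty set of other punctures is attached by poles only to $i$ and $z_j$. The argument above, with the changes given in the appendix, yields
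\begin{equation}\label{eq:planar}
\bar I_n^L=\mathcal W_{\rm pl}\Bigg[\sum_{i=1}^n\sum_{j=1}^L\sigma_{i,j}\,\Red_1\frac{\FL\,\bar I_{n+2}^{L-1}}{X_{1,z_L}}\Bigg].
\end{equation}
Here $\sigma_{i,j}$ rotates $1$ to $i$ and exchanges $z_L$ with $z_j$, and $\mathcal W_{\rm pl}$ divides each monomial by its number of good poles $X_{i,z_j}$.

The weight in~\cite{CZ} counts all simple poles $X_{i,z_j}$. For example, $1/(X_{1,z_1}X_{z_1,z_2}X_{1,z_2}X_{3,z_2})$ has weight $1/3$ there and $1/2$ here. Its residue at $X_{1,z_2}$ is a massless bubble, and such residues are the ones found to be deformed in~\cite{CZ}. We never use them. The residues we keep are parts of the true residues, so they are exactly covariant under $Z_n\times S_L$. We do not decide whether the deformed prescription agrees with~\eqref{eq:planar} at every loop order.

Our results are analytic, and we have not implemented them. Like~\cite{CZ}, they start from trees with $n+2L$ legs. The methods of~\cite{ZHH,Bern} use smaller trees and may well be faster in practice.

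\section{Outlook}
Masslessness matters because it makes tadpoles and external-leg insertions integrate to zero. A recursion with massive particles would need these terms as additional input. The same terms are needed to separate ultraviolet from infrared poles locally, and surface kinematics~\cite{surface} may supply them.

The weights leave room for optimization. The proof of~\eqref{eq:main} only requires that the weights of the good tuples of each term add up to one. A non-uniform choice could make many terms of the tree amplitude unnecessary.

\newpage
\widetext
\begin{center}
\textbf{\Large Supplementary Material}
\end{center}

\section{An example in scalar theory}
We illustrate~\eqref{eq:closed} at four points in $\phi^4$ theory. The six-point tree has ten terms. In the forward limit, the four channels $(+,-,i)$ are null. The six channels $(+,i,j)$ give each of the three bubbles twice. Since $\tau=2$, each bubble has coefficient $2/(2\cdot2)=1/2$.

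At two loops the tree terms are chains $(abc|de|fgh)$. Let $x,y$ be glued legs from different pairs, with partners $\bar x,\bar y$. The double bubble in the $(12)$ channel comes from the $8$ terms $(12x|\bar x\bar y|y34)$. It has $\tau=4$, so its coefficient is $8/(8\cdot4)=1/4$. The triangle with a bubble between legs $3$ and $4$ comes from $(3xy|12|4\bar x\bar y)$, $(12x|3y|4\bar x\bar y)$ and $(12x|4y|3\bar x\bar y)$, which are $4+8+8$ terms. It has $\tau=5$, so its coefficient is $20/(8\cdot5)=1/2$. These are the usual symmetry factors.

\section{Scaleless terms and the normal form}
Join the legs of a graph $G$ at a new vertex $\infty$, and call the result $G^\infty$. Then $\Lambda$ is dual to the space of conserved flows on $G^\infty$. The unit flow around a cycle $C$ defines a linear function $C(\cdot)$ on $\Lambda$, equal to $\pm1$ on the momenta of the edges of $C$ and to $0$ on those of the other edges.

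\paragraph*{Proof of (A).}
An edge with zero momentum lies on no cycle, so it is a bridge of $G^\infty$. Two edges with momenta $\pm p\ne0$, one of which may be a leg, lie on the same cycles, so they form a two-edge cut. In either case let $G_1$ be the side that does not contain $\infty$. It contains a loop, since a tree with vertices of valence at least three has at least three outgoing edges. Extend a spanning tree of $G_1$ to one of $G$. Let $U$ be spanned by the momenta of the non-tree edges in $G_1$, and $\Lambda_0$ by $E$ and those of the other non-tree edges. Edges outside $G_1$ have momenta in $\Lambda_0$. By momentum conservation, edges inside have momenta in $U+\QQ p$, with $p=0$ for a bridge. This is~\eqref{eq:insertion}. For an edge with both ends on one vertex, let $U$ be spanned by its momentum and take $p=0$.

\paragraph*{Proof of (B).}
Let $G$ be regular, so that $G^\infty$ has no bridge, and fix an edge $e$ of $G^\infty$. If a single edge separates the ends of $e$ in $G^\infty-e$, it carries $\pm p_e$. Duplicate all such edges and apply Menger's theorem. This gives two cycles $C,C'$ of $G^\infty$ through $e$ that share only edges of momentum $\pm p_e$. (If the ends of $e$ coincide, take $C=C'=e$.) The linear map
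\begin{equation}
u\cdot v\mapsto C(u)C'(v)+C'(u)C(v)
\end{equation}
is nonzero on $p_e^2$ and zero on every other distinct square. So the distinct squares, including the $k_i^2$, are independent in $\mathrm{Sym}^2\Lambda$. Setting $k_i^2=0$ gives (B).

\paragraph*{Proof of (C).}
The expansion in $\Red_r$ terminates, because each cancellation shortens the list. It gives an identity of rational functions
\begin{equation}\label{eq:expand}
\frac{N}{D_T}=\sum_{T'\subset T}\frac{h_{T'}}{D_{T'}},
\end{equation}
where $h_{T'}$ contains momentum products only through the ISPs of $T'$. This expansion is unique. Suppose the right side vanishes, and take $T'$ maximal with $h_{T'}\ne0$. By (B), we can expand in Laurent monomials of the $p^2$ and ISPs of $T$. Monomials whose denominator is exactly $D_{T'}$ can arise only from lists containing $T'$, hence only from $T'$. Their numerators add up to $h_{T'}$ evaluated at $p^2=0$, $p\in T'$. This is nonzero, since the ISPs of $T'$ remain independent there, and we have a contradiction.

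By uniqueness, the $h_{T'}$ are linear in $N$ and unchanged by a cancellation. If $T$ is $r$-null, so is every $T'$ in~\eqref{eq:expand}. If $T'$ is not $r$-null, $h_{T'}$ depends only on the ISPs of lists containing $T'$, so it is covariant under relabelings. The relabelings that preserve such a $T'$ form a finite group, because they fix $E$ and permute $\pm T'$, and these span $\Lambda$. After averaging over this group, the way we reached the representative no longer matters. Thus $\Red_r$ is invariant under all three moves. It is also built from these moves, which gives the converse. The argument is unchanged when the coefficients involve $q$ and the factors $1/(\ell_a\cdot q)$, $a\le r$.

\paragraph*{The tree input.}
At $L=0$ the normal form depends only on the rational function. We first show that a channel $s_I\notin T$ is not a linear combination of the channels in $T$. If $I$ crosses no channel of $T$, one tree contains them all, and (B) applies. Otherwise $I$ crosses some $J$ in $T$. Keep one leg from each of $I\cap J$, $I\cap J^c$, $I^c\cap J$ and $I^c\cap J^c$, and set the other momenta to zero. Then every channel of $T$ becomes $0$ or $s$, while $s_I$ becomes $t$.

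Now suppose a normal form $\sum_Th_T/D_T$ vanishes as a function, and take $T$ maximal with $h_T\neq0$. Multiply by $D_T$ and set the channels of $T$ to zero. No other denominator vanishes identically, so only $h_T$ survives, a contradiction. The same operation, applied in order of decreasing $T$ and subtracting each term found, extracts the $h_T$ from any expression for the tree amplitude.

\section{Good propagators}
\paragraph*{Proof of (D).}
Let $T$ be non-scaleless, and ignore multiplicities. By (B), distinct elements of $T$ are not proportional. For $A\subset T$, put $A^c=(T\setminus A)\cup\{k_1,\ldots,k_n\}$, and write $\spn A$ for the span. The set $T$ spans $\Lambda/E$, since otherwise $\Lambda_0=E+\spn T$ would give an insertion on $0$. Likewise
\begin{equation}\label{eq:connected}
\spn A\cap\spn{A^c}\ne0\qquad\text{for all nonempty }A\subset T,
\end{equation}
since otherwise $U=\spn A$ and $\Lambda_0=\spn{A^c}$ would give one.

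Call $A\subset T$ a \textit{witness} for $p\in T$ if $p\notin A$ and $\spn A\cap\spn{A^c}=\QQ p$. No element of a witness lies in $\spn{A^c}$, as it would be proportional to $p$. In particular, none lies in $E$. If $T$ has an insertion on $p\in T$, then $A=\{f\in T:f\notin\Lambda_0\}$ is a witness. Indeed, it is nonempty, $\spn A\cap\spn{A^c}\subset(U+\QQ p)\cap\Lambda_0=\QQ p$, and equality follows from~\eqref{eq:connected}.

We claim that witnesses are nested: if $A$ is a witness for $p$ and $A'$ is a witness for some $f\in A$, then $A'\subset A\setminus\{f\}$. Put $O=A^c\cap A'^c$.

Suppose first that $p\in A'$, and take $x\in\spn{A\cup A'}\cap\spn O$. Write $x=a+a'$ with $a\in\spn A$ and $a'\in\spn{A'\setminus A}$. Then $a=x-a'\in\spn{A^c}$, so $a\in\QQ p\subset\spn{A'}$. Hence $x\in\spn{A'}\cap\spn{A'^c}=\QQ f$. Exchanging $(A,p)$ with $(A',f)$ gives $x\in\QQ p$. Thus $x=0$, which contradicts~\eqref{eq:connected} for $A\cup A'$.

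Therefore $p\in O$. Now take $x\in\spn{A'\setminus A}\cap\spn{A\cup O}$, and write $x=a+o$ with $a\in\spn A$ and $o\in\spn O$. Then $a=x-o\in\spn{A^c}$, so $a\in\QQ p\subset\spn O$. Hence again $x\in\spn{A'}\cap\spn{A'^c}=\QQ f$. But $x\in\spn{A^c}$ and $f\notin\spn{A^c}$, so $x=0$. By~\eqref{eq:connected}, $A'\setminus A$ is empty. Since $f\notin A'$, the claim follows.

If $p\notin E$ is not good, it lies in the span of a witness $A$. Each element of $A$ is good or has a strictly smaller witness. By induction on $|A|$, $p$ is a linear combination of good propagators. Since $T$ spans $\Lambda/E$, this proves (D).

\paragraph*{The planar case.}
For~\eqref{eq:planar} we need a good pole of the form $X_{i,z}$. Some pole of this form exists, because $T$ spans $\Lambda/E$. If it is not good, then $x_i-x_z$ lies in the span of a witness, so some $f$ in that witness ends on $i$. Since $f\notin E$, its other end is a puncture. Repeating with strictly smaller witnesses, we reach a good pole $X_{i,z'}$.

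Insertions can be read from the graph $\Gamma$ on the dual points whose edges are the poles and the boundary segments $(i,i+1)$. Let $p=(a,b)$ be a boundary segment or a pole ending on a puncture. If a nonempty set $Z$ of other punctures is attached only to $a$ and $b$, then $U=\spn{x_z-x_a:z\in Z}$ gives an insertion on $p$. A set attached to at most one point gives an insertion on $0$ in the same way.

Conversely, suppose there is an insertion on $p$. If $\Gamma$ is disconnected, some set of punctures is attached to nothing. Otherwise $A=\{f\in T:f\notin\Lambda_0\}$ is nonempty, and $\spn A$ and $\spn{A^c}$ are independent modulo $p$. So no cycle of the contracted graph $\Gamma/p$ meets both $A$ and $A^c$, and some vertex of $\Gamma/p$ separates a set $Z$ of punctures from the boundary. If this vertex is the contracted edge, $Z$ is attached only to $a$ and $b$. If not, $Z$ is attached to a single point and the term is scaleless. This is the criterion stated above~\eqref{eq:planar}.

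\section{Cut equation for gauge theory and gravity}
We prove (E) by the diagrammatic Ward-identity argument of~\cite{tHV}, in its Batalin-Vilkovisky (BV) form~\cite{BV,Costello}. What has to be shown is that the argument needs only our three moves.

\paragraph*{Feynman rules.}
Let $\mathcal F$ be the graded space of components of the ghosts $c$, the fields $\phi$ and their antifields. All tensor products carry Koszul signs. The quadratic part of the minimal BV action defines a differential $Q(p)$,
\begin{equation}\label{eq:complex}
c\xrightarrow{\ R\ }\phi\xrightarrow{\ H\ }\phi^*\xrightarrow{\ R^\dagger\ }c^* ,
\end{equation}
where $R$ is the linearized gauge transformation and $H$ is the kinetic operator. Let $F$ be the gauge condition, and let $\beta/p^2$ invert the gauge-fixed kinetic operator. With constant phases suppressed, gluons have $R\xi=p\,\xi$, $FA=p\cdot A$ and $\beta HA=p^2A-p\,(p\cdot A)$. Gravitons have
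\begin{equation}
\begin{gathered}
(R\xi)_{\mu\nu}=p_\mu\xi_\nu+p_\nu\xi_\mu,\qquad (Fh)_\nu=p^\mu h_{\mu\nu}-\tfrac12p_\nu h^\mu{}_\mu,\\
(\beta Hh)_{\mu\nu}=p^2h_{\mu\nu}-p_\mu p^\rho h_{\rho\nu}-p_\nu p^\rho h_{\rho\mu}+p_\mu p_\nu h^\rho{}_\rho .
\end{gathered}
\end{equation}
Matter fields have $R=F=0$ and $\beta H=p^2$. In all cases $FR=p^2$ on ghosts and $\beta H+RF=p^2$ on fields. Together with their adjoints, these identities say that the map $b=(F,\beta,F^\dagger)$, which runs backwards along~\eqref{eq:complex}, obeys $Qb+bQ=p^2$.

We use the classical master equation in its standard $L_\infty$ form~\cite{Linf}. The field equation is $Q\Phi+\sum_{m\ge2}l_m(\Phi,\ldots,\Phi)/m!=0$, where the $l_m$ are odd, graded symmetric, cyclic and polynomial in momenta. They satisfy $[Q,l_m]=-\sum l\circ l$, summed over the splittings of the vertex into two vertices of valence at least three. The propagator $P=-b/p^2$ obeys $[Q,P]=-1$. Since $l$ is odd, it contributes $+l\circ l$ to $[Q,l\circ P\circ l]$, the opposite of a vertex splitting. With the BV pairing, $l_{m-1}$ becomes an even vertex $V_m$ and $P$ becomes an even symmetric tensor $B(p)/p^2\in\mathcal F\otimes\mathcal F$. The two identities then read, with the same odd tensor $K$,
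\begin{equation}\label{eq:master}
V_m\circ Q=\sum_{\text{splittings}}(V\otimes V)(K\otimes\,\cdot\,),\qquad QB(p)=p^2K ,
\end{equation}
where $Q$ acts on tensor products by the Leibniz rule.

The tensor $B$ pairs $\phi$ with $\phi$, and $c$ with the antifield of the gauge field. It never contains $c^*$ or a matter antifield. For external fields $\phi$, only the classical vertices and the ghost vertex therefore contribute. Identifying $\phi^*=F^\dagger\bar c$ gives the Faddeev-Popov rules, so these graphs reproduce~\eqref{eq:feyn}. They also define $I_n^L(\omega)$ for arbitrary external components $\omega\in\mathcal F^{\otimes n}$.

\paragraph*{Ward identity.}
We claim that for every $\omega$,
\begin{equation}\label{eq:ward}
I_n^L(Q\omega)\simeq_00 .
\end{equation}
The numerator $N_G(\omega)$ is $\bigotimes V$ evaluated on $(\bigotimes B)\otimes\omega$. Let $J_{G,e}$ be the term obtained from $G$ by replacing the whole propagator $B/p_e^2$ of the edge $e$ by $K$. Insert $Q$ between $\bigotimes V$ and its argument, and let it act once to each side. Then~\eqref{eq:master} gives
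\begin{equation}
\frac{N_G(Q\omega)}{D_G}\simeq_0\sum_{\text{splittings }(G',e)}J_{G',e}(\omega)-\sum_{e\in G}J_{G,e}(\omega),
\end{equation}
where $G'$ arises by splitting one vertex of $G$, and $e$ is the new edge. Since $V$ and $B$ are even, no graph-dependent signs occur.

Sum over regular $G$ with weight $1/|\mathrm{Aut}\,G|$. By the orbit-stabilizer formula, both sums become sums over graphs with a marked edge, weighted by $1/|\mathrm{Aut}(G',e)|$. The first runs over pairs in which $e$ has distinct ends and $G'/e$ is regular. The second runs over pairs in which $G'$ is regular. Contracting an edge preserves regularity. So every pair with $G'$ regular and $e$ having distinct ends occurs in both sums, and cancels after a relabeling. In the remaining pairs, $G'$ is not regular or $e$ has both ends on one vertex. These terms are scaleless by (A), which proves~\eqref{eq:ward}.

\paragraph*{State sums.}
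Work modulo $\ell^2$, and let $\Pi\in\phi\otimes\phi$ be the physical state sum. Both $B(\ell)$ and $\Pi$ are $Q$-closed. For gluons and gravitons, the $\phi\otimes\phi$ component of $B$ is~\eqref{eq:states} with $\Pi^{\mu\nu}$ replaced by $\eta^{\mu\nu}$. Every term of the difference has an $\ell$ with a free index, so it is pure gauge in one of the two slots. For matter the difference is zero. Hence there is $Y\in(c\otimes\phi)\oplus(\phi\otimes c)$, with only powers of $\ell\cdot q$ as kinematic denominators, such that $\Xi=B-\Pi-QY$ has no $\phi\otimes\phi$ component.

The tensor $\Xi$ is closed and lies in $(c\otimes\phi^*)\oplus(\phi^*\otimes c)$. The $\phi\otimes\phi^*$ component of $Q\Xi=0$ says that $R\otimes1$ annihilates the first part of $\Xi$. But $R(\ell)$ has a left inverse, found by contracting with $q$ and dividing by $\ell\cdot q$. So this part vanishes, and the second vanishes in the same way. Therefore
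\begin{equation}\label{eq:BPi}
B(\ell)=\Pi+QY\pmod{\ell^2}.
\end{equation}

\paragraph*{Proof of (E).}
Let $\omega$ be the product of the physical external states, so that $Q\omega=0$. Good propagators are simple, so a tuple in $\Cut_r$ specifies $r$ ordered, oriented edges of $G$. Cutting them gives a connected graph $G'$ with $n+2r$ labeled legs, and $\mathrm{Aut}\,G'$ is the stabilizer of the tuple in $\mathrm{Aut}\,G$. The graph $G'$ is regular, since otherwise (A) would give $G$ an insertion on a $k_i$ or an $\ell_a$. Conversely, every regular $G'$ glues either to such a pair or to an $r$-null term. The orbit-stabilizer formula gives
\begin{equation}
\Cut_rI_n^L(\omega)\simeq_r\frac{I_{n+2r}^{L-r}\big(\omega\otimes B(\ell_1)\otimes\cdots\otimes B(\ell_r)\big)}{\ell_1^2\cdots\ell_r^2}.
\end{equation}
Use~\eqref{eq:BPi} on one factor at a time. Multiples of any $\ell_a^2$ are $r$-null, and modulo these all the other factors are $Q$-closed. The $QY$ term is thus of the form $I_{n+2r}^{L-r}(Q\omega')$. Equation~\eqref{eq:ward} holds with open external indices, and gluing takes $\simeq_0$ to $\simeq_r$, so this term drops out. What remains is~\eqref{eq:cut}.

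\paragraph*{The planar case.}
For $U(N_c)$ with large $N_c$ the single traces are independent. Hence~\eqref{eq:master} holds for color-ordered vertices, with planar splittings only. Contracting an edge with distinct ends preserves planarity and the labeled faces. So~\eqref{eq:ward} holds for the planar integrand in dual variables, with no relabeling. Cutting an edge between the faces $1$ and $z_L$ is a bijection onto planar graphs with two more adjacent legs.

The proof of (E) then shows that $\Red_1(\FL\,\bar I_{n+2}^{L-1}/X_{1,z_L})$ is the sum of the monomials of $\bar I_n^L$ in which $X_{1,z_L}$ is a good pole. The set of regular graphs and the notion of insertion are both invariant under $Z_n\times S_L$, so $\sigma_{i,j}$ gives the same statement for $X_{i,z_j}$. Every monomial has at least one such good pole, and~\eqref{eq:planar} follows.

Finally, the result is independent of $q$, whose products with the other vectors are free variables. We may set $q\cdot\ell=1$, and $q\cdot u=0$ whenever $u$ is a polarization or a difference of dual points other than $z_L$. Use transversality to remove $x_{z_L}$ from the products with $\epsilon_\pm$. The state sum then becomes $\epsilon_+\cdot\epsilon_-\to D-2$ and $\epsilon_+\cdot u\;\epsilon_-\cdot v\to u\cdot v$, which is the rule used in~\cite{CZ}, following~\cite{Kos}.

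\end{document}
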